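\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\def\R{\mathbf{R}}
\def\F{\mathbf{F}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\m{\mathfrak{m}}
\def\A{\mathfrak{a}}
\def\eps{\varepsilon}

\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title{Between $d^{3/2}$ and $d^{2+o(1)}$ cylinders of distinct radii\\ can touch pairwise in Euclidean $d$-space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Littlewood's problem on mutually touching congruent infinite cylinders is now settled in three-space.
In $\R^d$, for equal as well as for arbitrary radii, the known lower bound is linear in $d$ and the known upper bound is exponential.
We show that the largest number of mutually touching cylinders of distinct radii lies between $c\,d^{3/2}$ and $C\,d^2(\log d)^{13}$.
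We also construct $c\,d^{4/3}$ mutually touching congruent cylinders.
So counting constants, which suggests linear growth, gives the wrong order of magnitude.
\end{abstract}

\section{Introduction}
Littlewood \cite[Problem 7]{Littlewood} asked whether seven congruent infinite cylinders in $\R^3$ can touch pairwise, as a count of constants suggests.
This paper is about the general form of his question.\\

\fbox{\begin{minipage}{0.9\textwidth}
{\bf Problem}\\
How many infinite circular cylinders in $\R^d$, of equal or of arbitrary radii, can touch pairwise?
\end{minipage}}\\[2mm]

For congruent cylinders in $\R^3$, Boz\'oki, Lee and R\'onyai \cite{BLR} found seven.
The upper bound was lowered to ten by Dillon, Koizumi and Luo \cite{DKL}, to nine by H\"ofer \cite{Hoefer}, and, with computer assistance, to seven by Kitamura, Liu, Mati\'c, Radoi\v{c}i\'c and Spomer \cite{KLMRS}.
The last paper also gives the bound ten for arbitrary radii.

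In $\R^d$, counting constants suggests about $(2+\sqrt3)d$ cylinders, whether or not the radii are equal.
A family of $2d-2$ congruent cylinders is given in \cite{DKL}.
Solymosi and Zahl \cite{SZ} proved the upper bounds $4d\cdot7^{2d-3}$ for equal radii and $20(d+1)7^{2d-2}$ for arbitrary radii.
We prove the following for all $d\ge3$, with absolute constants $c,C>0$.
\begin{itemize}
\item In a family of mutually touching cylinders in $\R^d$, at most $C\,d^2(\log d)^{13}$ different radii occur (Theorem \ref{upper}).
\item There are at least $c\,d^{3/2}$ mutually touching cylinders of distinct radii in $\R^d$ (Theorem \ref{distinct}).
\item There are at least $c\,d^{4/3}$ mutually touching congruent cylinders in $\R^d$ (Theorem \ref{congruent}).
\end{itemize}
The exact exponents remain open, and our upper bound does not limit how often one radius can be repeated.

The upper bound starts from H\"ofer's observation that the Veronese-Pl\"ucker coordinates of a touching family span a totally isotropic space; Li \cite{Li} has carried this idea over to affine subspaces.
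With the radius as one more coordinate, isotropy implies that the quadratic functions of the direction are almost invariant under multiplication by the radius (Lemma \ref{products}).
It also implies that most members are infinitesimally rigid, in the spirit of the argument in \cite{SZ}.
Polynomials of low degree therefore separate them (Lemmas \ref{loose} and \ref{indicator}).
An inequality of Pl\"unnecke type shows that a large family cannot have both properties (Lemma \ref{Pl}).

For the lower bounds we construct Gram matrices of low rank (Lemma \ref{slack}), and give each cylinder a scale of its own.
Almost all pairs then touch by a polynomial identity (Lemmas \ref{regular1} and \ref{regular2}).
The remaining conditions are few enough to be solved by a topological argument.

Throughout, a \emph{cylinder} is the set of points within distance $r>0$ of a line, its axis.
Two cylinders \emph{touch} if the distance between their axes is the sum of their radii.

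\section{Veronese-Pl\"ucker coordinates of cylinders}

We describe a cylinder by its radius $r$, a unit direction vector $u$ of its axis, and the point $p\perp u$ of the axis.
We regard $\R^d$ as a subspace of $\R^{d+1}$, and put $q:=(p,r)\in\R^{d+1}$ and $V:=uu^T$.

\begin{definition}
The Veronese-Pl\"ucker coordinates of the cylinder are
\[ \Phi:=(y,q,V,\Pi),\qquad y:=u\otimes(q\wedge u),\qquad \Pi:=(|p|^2-r^2)(I-V)-pp^T. \]
On the space of such quadruples we use the bilinear form
\[ \left<\Phi,\Phi'\right>:=2\,y\cdot y'-2\,q\cdot q'+\Tr(\Pi V'+V\Pi'). \]
\end{definition}

The coordinates of $y$ are $q_bV_{ac}-q_cV_{ab}$.
So $\Phi$ is a polynomial of degree three in $(V,q)$.

\begin{lemma}\label{iso}
For any two cylinders,
\begin{equation}\label{form}
\left<\Phi,\Phi'\right>=|(p-p')\wedge u\wedge u'|^2-(r+r')^2|u\wedge u'|^2.
\end{equation}
The coordinates of mutually touching cylinders span a totally isotropic space.
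\end{lemma}

\begin{proof}
With $K=u\cdot u'$, both sides of \eqref{form} expand to
\[ \bigl(|p-p'|^2-(r+r')^2\bigr)(1-K^2)-(p\cdot u')^2-(p'\cdot u)^2-2K(p\cdot u')(p'\cdot u). \]
The right side of \eqref{form} vanishes for parallel or equal axes.
Nonparallel axes have distance $|(p-p')\wedge u\wedge u'|/|u\wedge u'|$.
\end{proof}

In this section and the next, $Z$ is a family of $n$ mutually touching cylinders of distinct radii, and $\W$ is the span of their coordinates $\Phi_i$.
We let $s\ge2$ be the least integer with $n<2^s$.

We view coordinates as functions on $Z$.
For spaces $X,Y$ of functions, $XY$ denotes the span of all products.
Let $U$, $\V=U^2$ and $Q$ be spanned by the coordinates of $u$, $V$ and $q$, respectively, and let $E:=\V+Q$.
Note that $1=\Tr V\in\V$ and $\dim Q\le d+1$.

\begin{lemma}\label{products}
Every function $q_bV_{ac}-q_cV_{ab}$ lies in $E$. In particular, $r\V\subset\V+Q$.
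\end{lemma}

\begin{proof}
Let the functional $f\mapsto\sum\lambda_if(i)$ vanish on $E$.
Then $\sum\lambda_i\Phi_i$ has the form $(y,0,0,\Pi)$.
It is isotropic, so $y=0$.
For the second claim take $b=d+1$.
\end{proof}

\begin{lemma}\label{coplanar}
At most $4(d+1)$ members of $Z$ have their direction in a given plane.
\end{lemma}

\begin{proof}
For these members let $x_i$ be the projection of $p_i$ to the orthogonal complement of the plane in $\R^d$.
The matrix with entries $|x_i-x_j|^2-(r_i+r_j)^2$ has rank at most $d+1$.
Its entries vanish for nonparallel pairs.
On a parallel class of size $k$ they have the form $-4r_i^2\delta_{ij}-(a_i-a_j)^2$ with $a_i\in\R$.
This block has rank at least $\max(1,k-3)\ge k/4$.
\end{proof}

\begin{definition}
A member $i\in Z$ is \emph{loose} if $\W$ contains a vector of the form $(u_i\otimes(g\wedge u_i),\,g,\,0,\,\Pi)$, where $0\ne g\in\R^{d+1}$ and $g\perp u_i$.
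\end{definition}

\begin{lemma}\label{loose}
At most $4(d+1)^2$ members of $Z$ are loose.
\end{lemma}

\begin{proof}
Choose one loose member for each direction that occurs among them, with a vector $g_i$ as in the definition.
Put $m_i:=g_i\wedge u_i\neq0$ and $y_i':=u_i\otimes m_i$.
Isotropy gives $y'_i\cdot y'_j=g_i\cdot g_j$ for all $i,j$.
So the $y'_i$ and the $g_i$ satisfy the same linear relations.

We claim that the $m_i$ are proportional on every minimally dependent set $C$.
Given this, choose a basis among the $g_i$.
Every loose direction lies in the plane of $m_b$ for one of the at most $d+1$ basis elements $b$, and Lemma \ref{coplanar} finishes the proof.

To prove the claim, restrict all functions to $C$, and write $\sum\lambda_iu_i\otimes m_i=0$ with all $\lambda_i\ne0$.
Let $\bar g_i$ be the component of $g_i$ orthogonal to $\Span\{u_j: j\in C\}$.
Let $M$ and $\Gamma$ be spanned by the coordinates of $m$ and of $\bar g$, and put $e:=\dim U$, $k:=\dim\Gamma$.
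The spaces $U$ and $M$ are orthogonal for the nondegenerate form $\sum\lambda_if(i)f'(i)$ (compare \cite[Lemma 5]{Hoefer}). Hence
\[ e+\dim M\le|C|=1+\dim\Span\{g_i\}\le 1+e+k. \]
So $\dim M\le k+1$, which proves the claim if $k=0$.

Assume $k\ge1$.
As $\bar g_i\otimes u_i$ is a linear image of $m_i$, we have $\Gamma U\subset M$.
Choose $u_0\in U$ without zeros and an injective function $t\in U/u_0$.
Write $P_j$ for the polynomials in $t$ of degree at most $j$.
The space $\Gamma$ contains no indicator function of a point, because $\lambda$ annihilates $u_0^2\Gamma$.
So it has no nonzero $t$-invariant subspace.

Since $\dim(\Gamma+t\Gamma)\le k+1$, each of the successive conditions $tf\in\Gamma$, $t^2f\in\Gamma$, \dots\ on $f\in\Gamma$ costs at most one dimension.
So $fP_{k-1}\subset\Gamma$ for some $f\ne0$.
The functions $f,tf,\ldots,t^kf$ are independent, as otherwise we would get an invariant subspace.
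It follows that
\[ \Gamma=fP_{k-1},\qquad \Gamma U/u_0=M/u_0=fP_k. \]
All $m_i$ are nonzero, so $f$ has no zeros, and $vP_{k-1}\subset P_k$ for every $v\in U/u_0$.
Thus $v$ is a polynomial in $t$ of some degree $j\le k$.
If $j\ge2$, then $vt^{k+1-j}$ has degree $k+1$ and lies in $P_k$, which is impossible as $|C|\ge e+k+1$.

So $e\le2$, and the directions in $C$ span a plane.
For $i\ne j$ this gives
\[ 0=g_i\cdot g_j-y'_i\cdot y'_j=\bigl(1-(u_i\cdot u_j)^2\bigr)\,\bar g_i\cdot\bar g_j. \]
The $\bar g_i$ are therefore orthogonal.
They are nonzero because $f$ has no zeros.
This contradicts $\sum\lambda_i\bar g_i=0$.
\end{proof}

We use the following theorem of Eakin and Sathaye \cite{ES}, in the graded form given in \cite{Caviglia}.
\emph{If $A$ is a standard graded algebra over an infinite field and $\dim A_i<\binom{i+j}{j}$, then $A_i=f_1A_{i-1}+\cdots+f_jA_{i-1}$ for some $f_1,\ldots,f_j\in A_1$.}

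\begin{lemma}\label{indicator}
If $i\in Z$ is not loose, then its indicator function lies in $E^{2s^2}$.
\end{lemma}

\begin{proof}
Let $\m:=\{f\in E: f(i)=0\}$. We first show that $\m\subset\m^2E$.
Otherwise some functional $\lambda$ annihilates $\m^2E$ but not $\m$.
Changing $\lambda_i$, we may assume $\sum\lambda_j=0$.
Then $(\dot V,\dot q):=\sum\lambda_j(V_j,q_j)\ne0$.
By Taylor's formula, $\lambda$ acts on polynomials of degree at most three as the derivative at $(V_i,q_i)$ in the direction $(\dot V,\dot q)$.

Apply this to $V^2-V$ and $Vq$, which vanish on $Z$.
We get $\dot V=\dot uu_i^T+u_i\dot u^T$ with $\dot u\perp u_i$, and $\dot u\cdot q_i+u_i\cdot\dot q=0$.
So $(\dot V,\dot q)$ is the velocity at $\tau=0$ of a smooth curve of cylinders through the $i$-th one.
Its coordinates $\Phi(\tau)$ satisfy $\dot\Phi(0)=\sum\lambda_j\Phi_j\in\W$.
By \eqref{form},
\[ \left<\Phi(\sigma),\Phi(\tau)\right>=-4r_i^2|\dot u|^2(\sigma-\tau)^2+O(|\sigma|^3+|\tau|^3). \]
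Hence $0=\langle\dot\Phi(0),\dot\Phi(0)\rangle=8r_i^2|\dot u|^2$.
So $\dot u=0$, and $\dot\Phi(0)$ shows that $i$ is loose, a contradiction.

Iterating, we get $\m\subset\m^sE^{s-1}$.
Since $\dim\m^s\le n<\binom{2s}s$, the theorem of Eakin and Sathaye, applied to $\bigoplus_k\m^k$, gives $f_1,\ldots,f_s\in\m$ with
\[ \m\subset\sum_{l=1}^s f_l\,\m^{s-1}E^{s-1}. \]
In particular $f_j=\sum_lh_{jl}f_l$, where $h_{jl}\in E^{2s-2}$ and $h_{jl}(i)=0$.
The function $\det(I-h)\in E^{2s^2}$ has the value $1$ at $i$.
Its product with each $f_l$, and hence with $\m$, is zero.
As $r-r_i\in\m$, it vanishes at all other members.
\end{proof}

\section{The number of distinct radii}

Choose the first coordinate axis generically, so that the function $t:=V_{11}$ has no zeros on $Z$ and separates nonparallel members.
Let $P_j$ be the space of polynomials in $t$ of degree at most $j$.
Let $w$ be the first coordinate of $q$, and let $T$ be spanned by the functions $V_{1a}$.
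Then $t\in T\subset\V$ and $T^2=t\V$.
Lemma \ref{products} with $c=1$ gives
\begin{equation}\label{TQ}
TQ\subset Q+\V',\qquad\text{where }\V':=\V+w\V.
\end{equation}
The next lemma eliminates all coordinates of $q$ other than $w$.

\begin{lemma}\label{subfamily}
There are an integer $1\le j\le2d$ and a subfamily $Z'$ with at least $(n-8(d+1)^2)/(2+\log_2d)$ members such that, after restriction to $Z'$, the following holds.
We have $\dim P_j\V\le2(d+1)^2$, and for $F:=P_j+T+\R w$ the space $F^{12s^2}$ contains all functions.
\end{lemma}

\begin{proof}
Put $\A_j:=\{g\in P_jT^2: gQ\subset P_j\V\V'\}$, and let $Z_j\subset Z$ be its common zero set.
Repeated use of \eqref{TQ} gives $P_jT^2Q\subset Q+P_j\V\V'$.
So $\A_j$ has codimension at most $(d+1)^2$ in $P_jT^2=tP_j\V$.
The restriction of $P_j\V$ to $Z_j$ therefore has dimension at most $(d+1)^2$.

By \eqref{TQ} there is a linear map $M:Q\to Q$ with $tf-Mf\in\V'$ for all $f\in Q$.
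Its characteristic polynomial $\chi$ satisfies $\chi(t)Q\subset P_d\V'$, so $t\chi(t)\in\A_j$ for $j\ge d+1$.
For these $j$, the set $Z_j$ has at most $d+1$ directions, and thus at most $4(d+1)^2$ members by Lemma \ref{coplanar}.

Let $j^*$ be the power of two with $d<j^*\le2d$.
Discard $Z_{j^*}$ and the loose members.
Sort the other members $i$ by the least $j\in\{1,2,4,\ldots,j^*\}$ with $i\notin Z_j$, and let $Z'$ be the largest part.
Its size is as claimed.
The bound on $\dim P_j\V$ is trivial for $j=1$, and otherwise it follows from $Z'\subset Z_{j/2}$.

A generic $g\in\A_j$ has no zeros on $Z'$.
We have $t^2g\V=tgT^2\subset F^6$ and $t^2gQ\subset P_jT^4+wP_jT^4\subset F^6$.
So $t^2gE\subset F^6$, and Lemma \ref{indicator} gives the last claim.
\end{proof}

The following lemma rests on the method of Petridis \cite{Petridis}; see \cite{Lecouvey} for its use with dimensions of subspaces.

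\begin{lemma}\label{Pl}
Let $F\ni1$ be a space of functions on $N$ points such that $F^k$ contains all functions.
Then for every space $X$ of functions, every function $\varphi$, and $0<\eps\le1/k$,
\[ \dim(X+\varphi X)-\dim X\le2k\eps N+\frac2\eps\,(\dim FX-\dim X). \]
\end{lemma}

\begin{proof}
Choose a subspace $X'\subset X$ which maximizes $(1+\eps)\dim X'-\dim FX'$.
This maximum is at most $\eps\dim X'$, so comparison with $X$ gives
\begin{equation}\label{codim}
\dim X-\dim X'\le(\dim FX-\dim X)/\eps.
\end{equation}
We show by induction on $\dim C$ that $\dim CFX'\le(1+\eps)\dim CX'$ for every space $C$ of functions.
Add a function $f$ to $C$, and put $Y:=\{x\in X': fx\in CX'\}$.
Then $\dim CX'$ grows by exactly $\dim X'-\dim Y$.
On the other hand, $\dim CFX'$ grows by at most $\dim FX'-\dim FY$, and by maximality this is at most $(1+\eps)(\dim X'-\dim Y)$.

Hence $\dim F^kX'\le(1+\eps)^k\dim X'\le\dim X+2k\eps N$.
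The space $F^kX'$ contains $X'+\varphi X'$, and the lemma follows from \eqref{codim}.
\end{proof}

\begin{theorem}\label{upper}
There is an absolute constant $C$ such that at most $C\,d^2(\log d)^{13}$ different radii occur in a family of mutually touching cylinders in $\R^d$, $d\ge3$.
\end{theorem}

\begin{proof}
It suffices to bound $n=|Z|$.
We work on the subfamily $Z'$ of Lemma \ref{subfamily}, and put
\[ N:=|Z'|,\qquad k:=12s^2,\qquad\eps:=\frac1{8ks},\qquad e_0:=\frac{8s}\eps. \]
Let $R_l$ be the space of polynomials in $r$ of degree less than $2^l$, and define
\[ Y_e:=\Span\{t^aw^b: a\le ej,\ b\le e\},\qquad X_{l,e}:=R_lY_eQ. \]
Since the radii are distinct and positive, $\dim X_{s,e}=N$.
For $e\le e_0$, both $X_{0,e}$ and $Y_e\V$ have dimension $O(e_0^2d^2)$ by Lemma \ref{subfamily}.
Lemma \ref{products} gives $R_l\V\subset\V+R_lQ$.
Together with \eqref{TQ} this yields
\[ FX_{l,e}\subset R_lY_{e+1}E\subset X_{l,e+1}+Y_{e+1}\V. \]
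Now $X_{l+1,e}=X_{l,e}+r^{2^l}X_{l,e}$.
So for $e<e_0$, Lemma \ref{Pl} gives
\[ \dim X_{l+1,e}-\dim X_{l,e}\le\frac N{4s}+\frac2\eps\bigl(\dim X_{l,e+1}-\dim X_{l,e}+O(e_0^2d^2)\bigr). \]
Sum over $0\le l<s$ and average over $0\le e<e_0$.
Both differences telescope, and we obtain
\[ N\le\frac N4+\frac{2s}\eps\cdot\frac N{e_0}+O\Bigl(\frac s\eps\,e_0^2d^2\Bigr)=\frac N2+O(s^{12}d^2). \]
Thus $n=O(s^{12}d^2\log d)$.
By the definition of $s$ this forces $s=O(\log d)$, and the theorem follows.
\end{proof}

\section{Gram matrices of low rank}

In both constructions each line is determined by two vectors.
A \emph{block matrix} on a finite set $J$ is a symmetric matrix with $2\times2$ blocks $G_{ij}=G_{ji}^T$, $i,j\in J$.
If it is positive semidefinite of rank $\rho$, it is the Gram matrix of $|J|$ pairs of vectors in $\R^\rho$.

\begin{lemma}\label{slack}
Let $J$ be partitioned into $N$ parts.
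On each part choose a space of functions of dimension at most $M$, and let $X\subset\R^J$ be their direct sum.
Then there is a block-diagonal $J\times J$ matrix $T$ with the following properties.\\
a) The block of each part depends only on the space chosen there. Its entries lie in $[1,3]$, and its diagonal entries are $3$.\\
b) Let $\Sigma$ be a positive definite $2\times2$ matrix. There is $c>0$, depending only on $|J|$ and $\Sigma$, such that $\lambda T\otimes\Sigma+G$ is positive semidefinite of rank at most $2(M+2)N$ whenever the block matrix $G$ has its columns in $X\otimes\R^2$ and its entries in $[-c\lambda,c\lambda]$.
\end{lemma}

\begin{proof}
Let $P$ be the orthogonal projection onto $X$.
For $i,j$ in the same part put $T_{ij}:=2+P_{ij}+\sqrt{(1-P_{ii})(1-P_{jj})}$.
The last two terms form a positive semidefinite matrix with unit diagonal, which gives a).
For b), note that $T-P$ is positive semidefinite and that $T$ has rank at most $(M+2)N$.
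\end{proof}

\section{Results on cylinders of distinct radii}

Fix $\omega>0$ and put $\gamma:=\omega+1$.
Consider vectors $u_i\perp w_i$ with $|u_i|^2=1$ and $|w_i|^2=\omega$, and a unit vector $e$ orthogonal to all of them.
Let the $i$-th cylinder have radius $r_i$ and axis $r_i(w_i+e)/\sqrt\omega+\R u_i$.
For $i<j$ write $x:=r_j/r_i$ and
\[ G_{ij}=\begin{pmatrix}u_i\cdot u_j&u_i\cdot w_j\\w_i\cdot u_j&w_i\cdot w_j\end{pmatrix}=\begin{pmatrix}K&C\\B&H\end{pmatrix}. \]

\begin{lemma}\label{regular1}
If $|K|<1$, the cylinders $i$ and $j$ touch if, and only if,
\begin{equation}\label{touch}
\bigl(1+x^2-2x(H+\gamma)\bigr)(1-K^2)-B^2-x^2C^2-2xKBC=0.
\end{equation}
This holds whenever $K^2+\beta^2=1$ and
\[ G_{ij}=R_x(K,\beta):=\begin{pmatrix}K&0\\ \beta(1-\gamma x)&x(1-\gamma^2)/2\end{pmatrix}. \]
\end{lemma}

\begin{proof}
The left side of \eqref{touch} is the expression in the proof of Lemma \ref{iso}, multiplied by $\omega/r_i^2$.
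For $R_x(K,\beta)$ the first factor equals $(1-\gamma x)^2$.
\end{proof}

For $x=0$, condition \eqref{touch} says that the first column $(K,B)$ of $G_{ij}$ lies on the unit circle.
We now choose some points on this circle.
Put $\psi(k):=\sqrt{1-k^2}$ and $\eta:=1/100$.
There is $\kappa\in(1/2,9/10)$ with
\[ \psi(\kappa)+\psi(\kappa+\eta)+\psi(\kappa+2\eta)=\psi(\eta)+\psi(1-\kappa-2\eta), \]
because the left side is the larger one at $1/2$ and the smaller one at $9/10$.
Let $S_1,\ldots,S_4$ be the symmetric $2\times2$ matrices with lower right entry $\omega/4$ and the following first columns:
\begin{align*}
S_1:&\ \bigl(\eta,\ \psi(\kappa)+\psi(\kappa+\eta)\bigr),&
S_2:&\ \bigl(\kappa+\eta,\ \psi(\kappa+2\eta)-\psi(\eta)+1\bigr),\\
S_3:&\ \bigl(\eta,\ \psi(\eta)-1\bigr),&
S_4:&\ \bigl(1-\kappa-3\eta,\ -\psi(1-\kappa-2\eta)-\psi(\eta)\bigr).
\end{align*}
By the choice of $\kappa$,
\begin{equation}\label{sum}
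S_1+S_2+S_3+S_4=\begin{pmatrix}1&0\\0&\omega\end{pmatrix}.
\end{equation}

\begin{theorem}\label{distinct}
For every $m\ge2$ there are $m^3$ mutually touching cylinders of distinct radii in $\R^{22m^2+1}$.
Hence there are at least $c\,d^{3/2}$ such cylinders in $\R^d$.
\end{theorem}

\begin{proof}
Index the cylinders by $i=(a,b,c)\in\{0,\ldots,m-1\}^3$ in lexicographic order, and put $r_i:=\delta^{am^2+bm+c}$ with a small $\delta>0$.
Apply Lemma \ref{slack} with the functions $r$ and $1/r$, once to the partition by $(a,c)$ and once to the partition by $(a,b)$.
In each case the span of these functions is the same on all parts.
So all parts get the same block, which we call $(T_{bb'})$ and $(T'_{cc'})$, respectively.

We use a small $\lambda>0$ and a vector $\theta$ of small parameters.
Its entries are $\theta^1_{aca'c'}$ for $a<a'$, $\theta^2_{bb'}$ for $b<b'$, and $\theta^3_{cc'}$ for $c<c'$.
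For $c<c'$ let $\Theta_{cc'}=\Theta_{c'c}^T$ have the lower left entry $\theta^3_{cc'}$ and zeros elsewhere, and let $\Theta_{cc}=0$.
We define $G:=G^1+G^2+G^3$, where for $i=(a,b,c)\le j=(a',b',c')$
\begin{align*}
G^1_{ij}&:=\begin{cases}R_x\bigl(\theta^1_{aca'c'},\,\psi(\theta^1_{aca'c'})\bigr)&\text{if }a<a',\\ S_1+\lambda(T_{bb'}-3)I&\text{if }a=a',\ c=c',\end{cases}\\
G^2_{ij}&:=\begin{cases}R_x\bigl(\kappa+\theta^2_{bb'},\,-\psi(\kappa+\theta^2_{bb'})\bigr)&\text{if }a=a',\ b<b',\\ S_2+\lambda(T'_{cc'}-3)I&\text{if }a=a',\ b=b',\end{cases}\\
G^3_{ij}&:=\begin{cases}S_3+\Theta_{cc'}&\text{if }b=b',\ c\ne c',\\ S_3+S_4&\text{if }b=b',\ c=c'.\end{cases}
\end{align*}
All other blocks are zero.
By \eqref{sum}, the diagonal blocks of $G$ have the required form.

\emph{Rank and positivity.}
Omit for a moment the terms containing $x$, $T$ or $T'$.
Then $G^1$ depends only on $(a,c)$ and $(a',c')$, so it arises from a block matrix on $m^2$ indices by repeating rows and columns.
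The same holds for $G^2$ with $(a,b)$, and for $G^3$ with $(b,c)$.

Consider these three smaller matrices at $\theta=0$, $\lambda=0$.
In each of them the entries $K$ form a positive definite matrix, the entries $K,B,C$ do not depend on $\omega$, and the entries $H$ form a matrix with all eigenvalues at least $\omega/4$.
We fix $\omega$ so large that all three are positive definite.
They remain so for small $\theta$ and $\lambda$, and contribute rank at most $6m^2$.

The omitted terms containing $x$ are $O(\delta)$.
Between two parts of the respective partition they are constant multiples of $r_j/r_i$.
By Lemma \ref{slack}, if $\delta/\lambda$ is small, all omitted terms together form a positive semidefinite matrix of rank at most $16m^2$.
So $G$ defines cylinders in $\R^{22m^2+1}$.

\emph{Touching.}
By Lemma \ref{regular1}, a pair $i<j$ touches unless it is of one of the following three kinds.
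\begin{enumerate}
\item $a<a'$ and $b=b'$. Here $x$ and $G_{ij}$ depend only on $(a,c,a',c')$.
\item $a=a'$, $b<b'$ and $c=c'$. Here $x$ and $G_{ij}$ depend only on $(b,b')$.
\item $a=a'$, $b=b'$ and $c<c'$. Here $x$ and $G_{ij}$ depend only on $(c,c')$.
\end{enumerate}
So exactly one equation \eqref{touch} remains for each entry of $\theta$.
As $\lambda,\delta\to0$, the left sides converge uniformly near $\theta=0$ to a smooth map $f(\theta)$ with components $1-K^2-B^2$.
At $\theta=0$, $\lambda=\delta=0$, the column $(K,B)$ is
\[ \bigl(\eta,\psi(\eta)\bigr)\quad\text{or}\quad\bigl(1-\kappa-2\eta,-\psi(1-\kappa-2\eta)\bigr) \]
for the first kind, $(\kappa+\eta,\psi(\kappa+\eta))$ for the second, and $(\kappa+2\eta,\psi(\kappa+2\eta))$ for the third.
Thus $f(0)=0$, and $0<K<1$ in all cases.

The components of the second and third kind depend only on their own parameter.
Those of the first kind depend on their own parameter and on $\theta^3$.
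So the Jacobian of $f$ at $0$ is triangular.
Its diagonal entries for the three kinds are
\[ -2K,\qquad-2(\kappa+\eta)-2\kappa\,\psi(\kappa+\eta)/\psi(\kappa),\qquad-2\psi(\kappa+2\eta), \]
and none of them is zero.
By invariance of the Brouwer degree, the equations have a solution close to $\theta=0$ as soon as $\lambda$ and $\delta/\lambda$ are small enough.
\end{proof}

\section{Results on congruent cylinders}

For congruent cylinders we let the slopes of the axes decrease, instead of the radii.
Put $L_i:=\delta^{-i}$ and consider the lines
\[ \ell_i:=\{(L_i(s-1),\,\xi_i(s)):s\in\R\},\qquad i=1,\ldots,n, \]
where the $\xi_i:\R\to\R^{d-1}$ are affine maps.
We identify the Gram block of $\xi_i$ and $\xi_j$ with the bi-affine form $G_{ij}(s,t):=\xi_i(s)\cdot\xi_j(t)$.
For a bi-affine form $D$ we write $D(s,1)=D_0+D_1s$.

\begin{lemma}\label{regular2}
Assume $G_{ii}=st+\varrho$ for all $i$. For $i<j$ write the squared distance of $\ell_i$ and $\ell_j$ as $1+2\varrho-f_{ij}$.
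With $x:=L_i/L_j$, $\eps:=L_j^{-2}$ and $C:=x(\sigma-1)-\eps$, put
\[ R_{ij}(\sigma):=\tfrac12(\eps-\sigma^2-2\sigma x-C^2)+(\sigma+x)s+Ct. \]
a) If $G_{ij}=R_{ij}(\sigma)$, then $f_{ij}=0$.\\
b) If $G_{ij}=R_{ij}(\sigma)+D$, then $f_{ij}=2D_0+D_1^2+2\sigma D_1+o(1)$ as $\delta\to0$, uniformly for bounded $\sigma$ and $D$. For small $\delta$, $f_{ij}$ is continuous in $\sigma$ and $D$.
\end{lemma}

\begin{proof}
The number $1-f_{ij}$ is the minimum of the convex quadratic function $z^2+s^2+t^2-2G_{ij}(s,t)$, where $z:=L_i(s-1)-L_j(t-1)$.
In case a), its gradient vanishes at $s=\sigma$, $t=1+C$, where $z=1/L_j$, and its value there is $1$.

For b), substitute $t=1+x(s-1)-z/L_j$.
As a polynomial in $(s,z)$, the function tends to
\[ z^2+s^2+1+\sigma^2-2D_0-2(\sigma+D_1)s. \]
This has a positive definite quadratic part, and its minimum is $1-2D_0-D_1^2-2\sigma D_1$.
\end{proof}

We use the fact that for $S=4^k$ there are $S/2+1$ mutually unbiased bases of $\R^S$ \cite{CCKS}.
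These are orthonormal bases such that vectors from different bases have scalar product $\pm S^{-1/2}$.
From now on, constants implied in error terms may depend on $m$.

\begin{lemma}\label{group}
For every large $m$ there are $\beta,c_0>0$ with the following property.
Let $\Lambda$ be a small symmetric bi-affine form, and let $\theta_{abb'}$ be small numbers, where $0\le a<m$ and $0\le b<b'<m$.
Then there are affine maps $\xi_{ab}:\R\to\R^{130m}$, continuous in $\theta$, such that $D(s,t):=\xi_{ab}(s)\cdot\xi_{a'b'}(t)$ satisfies the following, uniformly in $\Lambda$.\\
a) If $(a,b)=(a',b')$, then $D=st+\varrho-\Lambda$, where $\varrho$ does not depend on $a,b,\theta$.\\
b) If $a\ne a'$, then $|D_1|\ge c_0$ and $2D_0+D_1^2=O(|\theta|)$.\\
c) If $a=a'$ and $b<b'$, then $D_1=-\beta$ and $2D_0+D_1^2=c_1\theta_{abb'}+O(|\theta|^2)$, where $c_1\ge1$.
\end{lemma}

\begin{proof}
Take $S=4^k$ with $32m\le S<128m$, and put $\alpha:=S^{-1/2}$, $\beta:=2\alpha^2$.
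Fix four vectors of one of the mutually unbiased bases.
Sort the vectors of the other bases by the signs of their scalar products with these four.
By the pigeonhole principle, $m$ bases each contain $m$ vectors with one common sign pattern.
Projecting them to the orthogonal complement of the four vectors, we get vectors $h_{ab}$ with
\[ h_{ab}\cdot h_{a'b'}=\nu-4\alpha^2, \]
where $\nu=1$, $\pm\alpha$, $0$ in the cases a), b), c).
For fixed $a$ they are linearly independent, as $4\alpha^2m<1$.

Define $A:=1+\beta-\Lambda_1$, $\mu:=A^2\alpha^2/2$, $\zeta:=\sqrt{A/(1+\beta)}$, and
\[ W(s,t):=st-\zeta^2(1-4\alpha^2)(s+\beta)(t+\beta)-\Lambda(s,t)+A\beta+\Lambda_0-\tfrac12\beta^2-\mu. \]
For $\Lambda=0$ this is $\alpha^2(\frac32-2s-2t+4st)$, up to coefficients bounded by an absolute constant times $\alpha^4$.
So $W$ is positive definite for large $m$ and small $\Lambda$, and $W(s,t)=g(s)\cdot g(t)$ for an affine map $g:\R\to\R^2$.

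Let $v_{ab}$ be the vector in $\Span\{h_{a0},\ldots,h_{a,m-1}\}$ whose scalar product with $h_{ab'}$ is $\theta_{abb'}$ for $b'>b$, and $0$ for $b'\le b$.
With the standard basis $e_a$ of $\R^m$ put
\[ \xi_{ab}(s):=\Bigl(\zeta(s+\beta)h_{ab}+v_{ab},\ g(s),\ \sqrt{\mu-|v_{ab}|^2}\;e_a\Bigr). \]
Then a) is immediate.
For $\theta=0$, the first two components contribute
\[ D_1=A\nu-\beta,\qquad D_0=A\nu\beta-\tfrac12\beta^2-\mu, \]
so that $2D_0+D_1^2=A^2(\nu^2-\alpha^2)$.
This gives b).
In case c), the third component and the vectors $v_{ab},v_{ab'}$ leave $D_1$ unchanged, and they add $\mu+\zeta(1+\beta)\theta_{abb'}+O(|\theta|^2)$ to $D_0$.
This gives c) with $c_1=2\zeta(1+\beta)$.
\end{proof}

\begin{theorem}\label{congruent}
There is an absolute constant $c>0$ such that $\R^d$ contains at least $c\,d^{4/3}$ lines with pairwise distance one, and hence as many mutually touching congruent cylinders.
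\end{theorem}

\begin{proof}
By Bertrand's postulate and scaling, it suffices to find, for every large prime $m$, a set of $m^4$ lines at a common positive distance in dimension at most $300m^3$.

Identify $\F_m$ with $\{0,\ldots,m-1\}$, and index the lines by $(a,v,w,b)\in\F_m^4$ in lexicographic order.
An index stands for the point $(v,w)$ together with the parabola $Y=aX^2+bX+c$ through it.
We call the indices with a given $a$ a \emph{cluster}, those with a given $(a,v,w)$ a \emph{node}, those with a given point a \emph{group}, and those with a given parabola a \emph{class}.
There are $m^2$ groups, $m^3$ nodes and $m^3$ classes.
Nodes and clusters are intervals.
We distinguish three disjoint kinds of pairs $i<j$.
\begin{enumerate}
\item Pairs in the same node.
\item Pairs in the same group and different clusters. Two classes are joined by at most two such pairs, and these have different values of $v$.
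\item Pairs in the same class. They join different nodes of one cluster, and two nodes are joined by at most one such pair.
\end{enumerate}

Let $\eta>0$ be small.
Each such pair gets one parameter: $|\theta_{ij}|\le\eta^9$ for the first kind, $|\sigma_{ij}|\le\eta^8$ for the second, and $|\sigma_{ij}|\le\eta^6$ for the third.
We extend $\sigma_{ij}$, linearly in the parameters, to all pairs $i<j$ in different nodes.
Between two nodes of one cluster we take it constant.
Between two classes in different clusters we take it to be an affine function of the integer $v(i)$.
If no value is prescribed, we take $0$.

Apply Lemma \ref{slack} to the nodes with the functions $L^e$, $|e|\le4$, and to the classes with the functions $v^kL^e$, $0\le k\le2$, $|e|\le4$.
Call the resulting matrices $T$ and $T'$.
With $\beta$ from Lemma \ref{group}, define the positive definite forms
\[ \Sigma:=(1-s)(1-t)+(s+\beta)(t+\beta),\qquad\Sigma':=(1-s)(1-t)+st. \]
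Apply Lemma \ref{group} to each group, with its parameters $\theta_{ij}$ and with $\Lambda:=3\eta^5\Sigma+3\eta^7\Sigma'$.
Place the groups in mutually orthogonal spaces, and let $G^0$ be the resulting Gram matrix.
Let $G^1$ have the blocks $R_{ij}(\sigma_{ij})$ for $i<j$ in different nodes of one cluster, and let $G^2$ have these blocks for $i<j$ in different clusters.
Their other blocks with $i\le j$ are zero. Put
\[ G:=G^0+(\eta^5T\otimes\Sigma+G^1)+(\eta^7T'\otimes\Sigma'+G^2). \]

We fix $\eta$ small and then let $\delta\to0$.
The entries of $G^1$ are $O(\eta^6)+o(1)$, and those of $G^2$ are $O(\eta^8)+o(1)$.
By the formula for $R_{ij}$, their columns lie in the chosen function spaces.
So Lemma \ref{slack} shows that $G$ is positive semidefinite, of rank at most $(130+22+58)m^3$.
Its diagonal blocks are $st+\varrho$, so $\varrho\ge0$.
By Lemma \ref{regular2} a), $f_{ij}=0$ for every pair which is not of one of the three kinds.

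For the other pairs we use Lemma \ref{regular2} b).
For the first kind, $\sigma=0$, and $D$ is the form of Lemma \ref{group} c) plus $\eta^5T_{ij}\Sigma-R_{ij}(0)$.
Here $R_{ij}(0)\to0$ and $\Sigma(s,1)=(1+\beta)(s+\beta)$.
Since $D_1=-\beta$ in that lemma, adding $\tau(s+\beta)$ to $D(s,1)$ changes $2D_0+D_1^2$ by exactly $\tau^2$.
For the second kind, $D$ is the form of Lemma \ref{group} b).
For the third kind, $D(s,1)=\eta^7T'_{ij}s$.
Up to $o(1)$, we therefore have
\[ f_{ij}=\begin{cases}c_1\theta_{ij}+O(\eta^{10})&\text{for the first kind,}\\
2D_1\sigma_{ij}+O(\eta^9),\quad|D_1|\ge c_0,&\text{for the second kind,}\\
\eta^7T'_{ij}\,(2\sigma_{ij}+\eta^7T'_{ij})&\text{for the third kind.}\end{cases} \]
For the second kind, $D_1$ has constant sign on the parameter box by continuity.
So each $f_{ij}$ has opposite signs on the two faces of the box where its own parameter is extreme.
The Poincar\'e-Miranda theorem \cite{Kulpa} states that continuous functions with this property have a common zero.
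At this zero all $m^4$ lines have pairwise distance $\sqrt{1+2\varrho}$.
\end{proof}

\end{document}
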